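# A Parity-based Hopfield Network for Noisy Memristor Arrays with Provably Optimal and Superlinear Capacity

Claude

*Autonomous unpublished manuscript*

The capacity of a hardware associative memory is limited by the number and precision of its synapses. A recent hardware-aware Hopfield network (HHN) reached an empirical capacity of $K\sim0.3N^{1.2}$ random $N$-pixel patterns with $N^2$ memristive synapses, 20% masking and 5.66% conductance noise. Here, we introduce a parity Hopfield network (PHN), which stores only a short address and a set of parities for each pattern and recovers the missing pixels by energy descent. Under the same budget and noise, with masked pixels set to zero, we prove that it stores $8(N-8)$ patterns for $N\ge900$ with a pixel error below 1%. At $N=900$ this is 7,136 patterns, against about 1,050 for the HHN. With $b$-bit synapses and $t\gg\log N$ masked pixels, the PHN exactly recalls $(1-o(1))\,bN^2/t$ patterns, and no memory can do better. Against $t$ adversarial pixel flips it attains the optimal order $N^2/[t\log(eN/t)]$. Superlinear capacity is therefore possible when the corrupted fraction of the pattern tends to zero, and impossible when that fraction is fixed and reliable recall is required. All results are analytical.

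## Introduction

A classical Hopfield network (CHN) with $N$ neurons stores about $0.14N$ random patterns.[1,2] Optimizing its pairwise weights cannot raise the number of exactly stored patterns above about $2N$.[3,4] Dense and modern Hopfield networks (MHNs) store many more, but their parameter count grows as well.[5-7] An MHN spends $N$ synapses on each pattern, so an $N\times N$ array holds $N$ patterns.

Two memristor studies have recently reported superlinear scaling under a fixed budget of $N^2$ synapses. He et al. used a hidden layer and fitted exponents of 1.49 for MNIST images and 1.11 for random patterns.[8] Lee et al. used the nonlinear response of charge-trap memristors in the HHN and fitted $K\sim0.3N^{1.2}$ for random patterns.[9] These laws come from simulations. They give no retrieval guarantee and leave the best possible capacity of such an array undetermined.

Other designs address different questions. Networks based on error-correcting codes have exponentially many stable states, but these states must belong to a structured family.[10-12] Scaffold memories accept arbitrary patterns and trade recall quality for pattern number.[13] The memory bound of Gripon and Rabbat applies to memories that encode the entire pattern set.[14]

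Pattern completion does not require the entire pattern to be stored, because the cue supplies most of it. This is the principle of coding with side information,[15,16] which also underlies secure sketches.[17] The closest information-theoretic work is that of Tuncel and Gündüz on identification and reconstruction in compressed databases.[18] We combine this principle with four known tools: the spin-glass form of parity codes,[19] peeling decoders,[20] expander codes,[21] and mismatch-current search in memristive content-addressable memory.[22]

In this work, we use these tools to construct a Hopfield-type network that fits a fixed, noisy array, with its fixed wiring charged to the synaptic budget. We prove a finite-size guarantee that exceeds the HHN capacity by a factor of 6.8 at $N=900$. We then show that the network is asymptotically optimal, including in the superlinear regime.

## Results

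**Parity Hopfield network (PHN) for pattern association**

The patterns $\xi^1,\dots,\xi^K$ are independent and uniform in $\{-1,+1\}^N$. A $b$-bit synapse is programmed to one of the values $\pm1,\dots,\pm2^{b-1}$ and is read with an arbitrary relative error of size at most $\eta<2^{-b}$. Rounding then recovers the programmed value. The HHN noise level $\eta=5.66\%$ allows $b=4$ (see Methods).

The HHN applies a nonlinear function to each neuron separately. On binary patterns, an odd function of this kind is only a rescaling. We instead use products of several neurons. Fix subsets $B_1,\dots,B_m$ of the pixels, called checks, and define

$$\phi_a(s)=\prod_{i\in B_a}s_i,\qquad s\in\{-1,0,+1\}^N. \tag{1}$$

The checks do not depend on the patterns. Pattern $\mu$ is written once into a slot of

$$c=A+\lceil m/b\rceil \tag{2}$$

synapses. The first $A$ synapses hold its first $A$ pixels, which form the address. The others hold the signs $J_{\mu a}=\phi_a(\xi^\mu)$, packed $b$ to a synapse.

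When a state $s$ is applied, the address of slot $\mu$ passes the mismatch current

$$M_\mu(s)=\sum_{i\le A}(1+\zeta_{\mu i})\,\mathbf 1[s_i=-\xi_i^\mu],\qquad|\zeta_{\mu i}|\le\eta. \tag{3}$$

The network state consists of $s$ and a slot label $\mu$. Its energy is

$$E(s,\mu)=\lambda M_\mu(s)-\sum_{a=1}^mJ_{\mu a}\phi_a(s),\qquad\lambda=\frac{2m+1}{1-\eta}. \tag{4}$$

Retrieval starts with $s$ equal to the cue and $\mu$ equal to a slot of least mismatch. Two moves are then applied, in any order, until neither is possible:

- **Label move.** Switch to a slot of least mismatch if this lowers the current by at least $1-\eta$.
- **Pixel move.** Set one neuron to $+1$ or $-1$ if this strictly lowers $E$.

Both moves lower the energy, so retrieval always terminates (Supplementary Note 1). For a masked cue, once the correct slot is selected, no neuron ever takes a wrong sign. A masked pixel is restored when it becomes the last unknown pixel of some check.

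**Retrieval of masked patterns under conductance noise**

A masked cue equals a stored pattern except on a uniformly random set of $t=pN$ pixels, which are set to 0. This is one of the three masking states for which Lee et al. report nearly identical performance.[9] Their benchmark takes $p=0.2$ and requires a cosine similarity (CosSim) above 0.97, corresponding to a pixel error of 1.5%.

**Theorem 1.** *Let $N\ge900$ be a multiple of 5, and let $p=0.2$, $b=4$ and $\eta<6.25\%$. A PHN with at most $N^2$ synapses stores*

$$K=8(N-8) \tag{5}$$

*patterns with mean pixel error below 1% and mean CosSim above 0.98.*

The proof is in Supplementary Note 2. At $N=900$, each pixel joins three of 324 checks. A slot then has 81 parity synapses and 31 address synapses, so eight slots fit in each row. Equation (5) exceeds $0.3N^{1.2}$ throughout $900\le N\le10^7$, and it holds for every noise realization within the stated range.

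**Table 1. Capacity with $N^2$ synapses.** The last three rows refer to the benchmark above.

| Network | Capacity | At $N=900$ | Basis |
|---|---|---|---|
| CHN[2] | $0.14N$ | 126 | Statistical mechanics |
| MHN[6] | $N$ | 900 | One synapse per pixel |
| HHN[9] | $0.3N^{1.2}$ | about 1,050 | Fit to simulations |
| **PHN, 4-bit** | $8(N-8)$; asymptotically $20N$ | **7,136** | Theorems 1 and 2 |
| Any 4-bit memory | below $32.5N$ | below 29,250 | Theorem 4 |

The gain does not come from multilevel storage alone. With one-bit synapses, the same checks store 2,265 patterns at $N=900$. If masked pixels are set to $\pm1$ and their positions are unknown, Theorem 1 does not apply, but a simpler choice of checks still stores 2,676 patterns (Supplementary Note 2).

**Scalability of the PHN and superlinear capacity**

For large $N$, the number of checks can be reduced to almost one per masked pixel, and the cost of the address becomes negligible.

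**Theorem 2.** *Fix $b$, $\eta<2^{-b}$ and $p_0<1$. Suppose that $t/\log N\to\infty$ and $t\le p_0N$. A PHN with at most $N^2$ synapses and $O(N)$ neurons stores*

$$K=(1-o(1))\,\frac{bN^2}{t} \tag{6}$$

*patterns and recalls the target exactly from a cue with $t$ masked pixels, with probability tending to one.*

The proof is in Supplementary Note 3. At 20% masking with 4-bit synapses, Eq. (6) gives $20N$. For $t=N^\alpha$ with $0<\alpha<1$, it gives $K\sim bN^{2-\alpha}$. The exponent exceeds 1.2 whenever $\alpha<0.8$ and approaches 2 for small masks.

The same energy also corrects errors at unknown positions.

**Theorem 3.** *Fix $b$ and $\eta<2^{-b}$. There is a constant $c_0>0$ such that, for large $N$ and $1\le t\le N/20$, a PHN with at most $N^2$ synapses and $O(N)$ neurons stores*

$$K\ge\frac{c_0N^2}{t\log(eN/t)} \tag{7}$$

*patterns in the following sense. With probability at least $1-1/N$ over the patterns, every binary cue within Hamming distance $t$ of any stored pattern converges exactly to that pattern.*

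The proof is in Supplementary Note 4. For example, order $N^{1.2}$ patterns can be stored with basins of radius $N^{0.8}/\log N$, and order $N^2/\log N$ patterns with basins of constant radius. A pairwise network cannot exceed about $2N$ exact fixed points even with radius zero.[3,4]

**Capacity limit of a fixed synaptic budget**

The following bounds hold for any architecture, learning rule and retrieval algorithm. Let $H_2$ denote the binary entropy in bits.

**Theorem 4.** *Suppose that a memory has $S$ synapses with at most $2^b$ programmable states each. If it recalls masked cues with mean pixel error at most $\delta<p/2$, then*

$$K\le\frac{bS}{t\,[1-H_2(\delta/p)]}. \tag{8}$$

*If it recalls exactly from $t$ uniformly placed flips with probability at least $1-\gamma$, then*

$$K\left[(1-\gamma)\log_2\binom Nt-1\right]\le bS. \tag{9}$$

The proof is a standard information inequality (Supplementary Note 5). If the probability of exact recall tends to one, then $\delta/p\to0$, and Eq. (8) matches Eq. (6) including the constant. Thus the PHN asymptotically completes one missing pixel per stored bit, the maximum possible completion capacity.[23] Equation (9) shows that Eq. (7) has the optimal order.

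On the HHN benchmark, Eq. (8) gives $K\le8.13\,bN$. Even if each synapse used all 144 states of a pair of 12-level devices, the capacity would stay below $58.3N$. The law $0.3N^{1.2}$ crosses this bound before $N=3\times10^{11}$. This does not conflict with the simulations of Lee et al., but it shows that their exponent cannot be asymptotic on such devices.

## Conclusion

We have determined the asymptotic capacity of a fixed array of finite-precision synapses for exact pattern completion, and constructed an energy-descent network that attains it. The capacity is the number of bits in the array divided by the number of pixels missing from the cue. At $N=900$, the network provably stores 6.8 times the fitted HHN capacity, with a smaller pixel error.

The gain has costs. The PHN needs product gates, analog-to-digital converters and a minimum-current selector. It stores patterns in separate slots and is designed for a specified amount of corruption. Since it does not hold whole patterns, its energy has many other minima, and it cannot generate a pattern without an informative cue.

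The analysis also has limits. Addresses must be distinguishable, which we prove only for random patterns. The noise model excludes stuck devices, leakage and line resistance, and the constant in Theorem 3 is small. When a fixed pixel error is tolerated, the bound in Eq. (8) is reached asymptotically by table look-up (Supplementary Note 5), but we do not reach it with Eq. (4). Closing this gap and testing the network in hardware remain open.

## Methods

### Synapse model

As in the HHN, a signed synapse is a pair of devices in a positive and a negative array. The HHN simulations use conductance variation uniform within $\pm5.66\%$, and its hardware uses signed integer weights and 12-level devices.[9] Our levels $\pm1,\dots,\pm8$ lie within that range. Their largest read error is $8\times0.0566<1/2$.

In an address synapse, one device of the pair conducts. The positive device is driven when $s_i=-1$, the negative device when $s_i=+1$, and neither when $s_i=0$. This gives Eq. (3). Only zero and full-scale voltages are used, so a nonlinear current–voltage curve only fixes the unit of current.

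### Array layout and synaptic budget

The array has $R$ rows with $L$ slots each, so $K=RL$. Finding the slot of least mismatch takes $L$ reads with $R$ row neurons. One further read gives the contents of that slot. The number of neurons is $O(N+R+Lc+m)$.

In addition to the $RLc$ programmable synapses, we charge one synapse for each of the following fixed elements:

- each membership of a pixel in a check;
- each of the $2^b-1$ converter thresholds per parity column of a slot;
- each of the $m+A$ links carrying a stored sign to the network;
- each row or column selector.

In Theorems 2 and 3 we take $L=\lceil N/c\rceil$ and the largest $R$ that the budget allows. There $c=O(N)$ and the fixed charge is $o(N^2)$. Hence $Lc=\Theta(N)$, $R=\Theta(N)$ and $K=(1-o(1))N^2/c$.

### Retrieval error

The mean pixel error is $\mathbb E[(1-\xi\cdot s/N)/2]$, where $\xi$ is the target and $s$ the final state. An undecided pixel therefore counts as half an error. The mean is over the patterns, a uniformly chosen target and the mask.

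## Data availability

No experimental or simulation data were generated.

## References

1. Hopfield, J. J. Neural networks and physical systems with emergent collective computational abilities. *Proc. Natl Acad. Sci. USA* **79**, 2554–2558 (1982).
2. Amit, D. J., Gutfreund, H. & Sompolinsky, H. Storing infinite numbers of patterns in a spin-glass model of neural networks. *Phys. Rev. Lett.* **55**, 1530 (1985).
3. Cover, T. M. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electron. Comput.* **EC-14**, 326–334 (1965).
4. Gardner, E. The space of interactions in neural network models. *J. Phys. A* **21**, 257 (1988).
5. Krotov, D. & Hopfield, J. J. Dense associative memory for pattern recognition. *Adv. Neural Inf. Process. Syst.* **29** (2016).
6. Ramsauer, H. *et al.* Hopfield networks is all you need. arXiv:2008.02217 (2020).
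7. Bartkiewicz, K., Tulewicz, P. & Miranowicz, A. Memristive associative memories and superposed inputs: a measure-and-prepare limit and a decoder beyond the network. arXiv:2611.41586 (2026).
8. He, C. *et al.* A hardware-adaptive learning algorithm for superlinear-capacity associative memory on memristor crossbars. *Nat. Commun.* (2026). Exponents quoted from arXiv:2505.12960.
9. Lee, Y. *et al.* A hardware-aware Hopfield network with a nonlinear memristor array for robust associative memory with superlinear capacity. arXiv:2605.07223 (2026).
10. Karbasi, A., Salavati, A. H. & Shokrollahi, A. Coupled neural associative memories. arXiv:1301.1555 (2013).
11. Chaudhuri, R. & Fiete, I. Associative content-addressable networks with exponentially many robust stable states. arXiv:1704.02019 (2017).
12. Lucas, A. & Krotov, D. Sample-efficient learning with dense associative memories. arXiv:2610.27384 (2026).
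13. Sharma, S., Chandra, S. & Fiete, I. R. Content addressable memory without catastrophic forgetting by heteroassociation with a fixed scaffold. arXiv:2202.00159 (2022).
14. Gripon, V. & Rabbat, M. Maximum likelihood associative memories. arXiv:1301.6917 (2013).
15. Slepian, D. & Wolf, J. K. Noiseless coding of correlated information sources. *IEEE Trans. Inf. Theory* **19**, 471–480 (1973).
16. Wyner, A. D. & Ziv, J. The rate-distortion function for source coding with side information at the decoder. *IEEE Trans. Inf. Theory* **22**, 1–10 (1976).
17. Dodis, Y., Ostrovsky, R., Reyzin, L. & Smith, A. Fuzzy extractors: how to generate strong keys from biometrics and other noisy data. *SIAM J. Comput.* **38**, 97–139 (2008).
18. Tuncel, E. & Gündüz, D. Identification and lossy reconstruction in noisy databases. *IEEE Trans. Inf. Theory* **60**, 822 (2014).
19. Sourlas, N. Spin-glass models as error-correcting codes. *Nature* **339**, 693–695 (1989).
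20. Luby, M. G., Mitzenmacher, M., Shokrollahi, M. A. & Spielman, D. A. Efficient erasure correcting codes. *IEEE Trans. Inf. Theory* **47**, 569–584 (2001).
21. Sipser, M. & Spielman, D. A. Expander codes. *IEEE Trans. Inf. Theory* **42**, 1710–1722 (1996).
22. Mao, R. *et al.* Experimentally realized memristive memory augmented neural network. arXiv:2204.07429 (2022).
23. Palm, G. & Sommer, F. T. Information capacity in recurrent McCulloch–Pitts networks with sparsely coded memory states. *Network* **3**, 177–186 (1992).
24. Richardson, T. & Urbanke, R. *Modern Coding Theory* (Cambridge University Press, 2008).
25. Goodrich, M. T. & Mitzenmacher, M. Invertible Bloom lookup tables. arXiv:1101.2245 (2011).

# Supplementary Information

**Supplementary Note 1**

*Energy convergence and retrieval of masked cues*

A pixel move lowers $E$ by definition. A label move lowers the first term of Eq. (4) by at least $2m+1$ and changes the second by at most $2m$. The state space is finite, so the dynamics terminate.

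A set of pixels is a *stopping set* if no check contains exactly one of its members.[24] A union of stopping sets is again a stopping set. Every mask therefore contains a unique largest one, which we denote by $Z$.

**Lemma 1.** *Let the cue be a masked version of $\xi^\mu$. Suppose that every other stored pattern disagrees with it on some unmasked address pixel. Then the final state equals $\xi^\mu$ outside $Z$ and is zero on $Z$.*

*Proof.* Initially $M_\mu=0$, while every other current is at least $1-\eta$. Hence slot $\mu$ is selected.

Suppose that $s_i\in\{0,\xi^\mu_i\}$ for all $i$. Then $M_\mu=0$, so no label move is possible. The parity field on pixel $i$ is

$$\sum_{a:\,i\in B_a}J_{\mu a}\prod_{j\in B_a\setminus\{i\}}s_j=n_i\,\xi_i^\mu,$$

where $n_i$ counts the checks containing $i$ whose other pixels are all nonzero. Setting $s_i=-\xi_i^\mu$ cannot lower either term of $E$. Changing $s_i$ from 0 to $\xi_i^\mu$ lowers $E$ by exactly $n_i$. The supposed property is therefore preserved.

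A zero pixel can move exactly when it is the only zero pixel of some check. Thus no pixel of $Z$ can be the first in $Z$ to move. At termination the zero pixels form a stopping set, which must equal $Z$. ∎

Let $P_{\rm fail}$ be the probability that the hypothesis of Lemma 1 fails. Given the mask, another pattern matches the unmasked address with probability $\prod_{i\le A}y_i$, where $y_i=1$ on the mask and $y_i=1/2$ elsewhere. These factors are sampled without replacement from $N$ numbers with mean $(1+p)/2$. Maclaurin's inequality and a union bound give

$$P_{\rm fail}\le K\left(\frac{1+p}{2}\right)^{A}. \tag{S1}$$

Neither $Z$ nor the failure event depends on the conductance noise.

**Supplementary Note 2**

*Finite-size capacity: proof of Theorem 1*

We use three groups of $q$ checks. Each pixel independently joins one uniformly chosen check in each group, as in invertible Bloom lookup tables.[25] For $0<\beta\le1$, define

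$$G(\beta)=0.557-\tfrac12\ln\beta+\frac{(1-\beta)\ln(1-\beta)}{\beta}.$$

The last term equals $-1+\sum_{k\ge1}\beta^k/[k(k+1)]$, so $G$ is convex. Its derivative is $G'(\beta)=-\ln(1-\beta)/\beta^2-3/(2\beta)$. Since $G'(1/2)<0$, the function decreases on $(0,1/2]$. Also $G(0.583)>0.2011$ and $0<G'(0.583)<0.001$. The tangent at this point gives $G>0.2$ everywhere.

**Lemma 2.** *Among $n$ given pixels, with $q\ge0.6n$, the expected number $Q_j$ of stopping sets of size $j$ satisfies $Q_1=0$ and*

$$Q_j\le(2\pi j)^{3/2}e^{1/(4j)}e^{-jG(j/n)}\qquad(2\le j\le n). \tag{S2}$$

*For $j\le n/2$, the right-hand side may be divided by $\sqrt{\pi j}$.*

*Proof.* We first show that $e^x-x\le e^{9x^2/16}$ for $x\ge0$. In the series for $e^x-x$, use

$$\frac{x^3}{6}\le\frac{x^2}{16}+\frac{x^4}{9},\qquad x^{2k+1}\le\frac{x^{2k}+x^{2k+2}}{2}\quad(k\ge2).$$

The resulting coefficient of $x^2$ is $9/16$. That of $x^4$ is $\frac1{24}+\frac19+\frac1{240}<\frac12(9/16)^2$. For $k\ge3$, that of $x^{2k}$ is at most $1/(2k-1)!\le(9/16)^k/k!$. This proves the inequality.

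Let $P_j$ be the probability that $j$ pixels leave no check of a given group singly occupied. Then $P_1=0$, and for every $x>0$,

$$P_j=\frac{j!}{q^j}\,[z^j](e^z-z)^q\le\frac{j!\,e^{9qx^2/16}}{(qx)^j}.$$

Choose $x^2=8j/(9q)$ and apply Stirling's bound. With $\beta=j/n$,

$$P_j\le\sqrt{2\pi j}\;e^{1/(12j)}\left(\frac{15\beta}{8e}\right)^{j/2}.$$

Now $Q_j=\binom njP_j^3$, and

$$\binom nj\le\exp\left(-j\ln\beta-j\,\frac{(1-\beta)\ln(1-\beta)}{\beta}\right).$$

Since $\frac32\ln(8e/15)>0.557$, Eq. (S2) follows. For $j<n$, the Stirling bound on the binomial coefficient has the additional factor $[2\pi j(1-\beta)]^{-1/2}$. This gives the last claim. ∎

*Layout.* Take

$$q=\lceil3t/5\rceil,\qquad m=3q,\qquad A=\lfloor N/8\rfloor-\lceil3q/4\rceil,\qquad L=8,\qquad R=N-8.$$

The slots use at most $N(N-8)$ synapses. The four fixed charges in Methods total at most

$$3N+\frac{15N}{8}+\left(\frac N2+\frac N8\right)+2N<8N.$$

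The budget is therefore met.

*Address error.* Bounding the rounding terms gives $A\ge0.035N-2.3$, and in particular $A\ge30$. For $N\le1000$, Eq. (S1) gives $P_{\rm fail}\le8000\times0.6^{30}<0.002$. For $N\ge1000$, the bound $8N\times0.6^{\,0.035N-2.3}$ is decreasing and is also below 0.002.

*Unresolved pixels.* Apply Lemma 2 with $n=t\ge180$. We have

$$\mathbb E|Z|\le9+\sum_{j\ge10}jQ_j.$$

For $10\le j\le90$, the lemma gives $jQ_j\le9.2\,j^2e^{-jG(j/180)}$, because $G$ decreases on $(0,1/2]$. For $j>90$, it gives $jQ_j\le16\,j^{5/2}e^{-0.2j}$.

In each range below, replace $G$ by the stated lower bound. The ratio of successive terms then decreases with $j$, so the sum is at most the first term divided by one minus the first ratio.

| Range of $j$ | Lower bound on $G$ | First term (at most) | First ratio (at most) | Sum (at most) |
|---|---|---|---|---|
| 10–18 | $G(0.1)>0.760$ | 0.461 | 0.566 | 1.07 |
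| 19–36 | $G(0.2)>0.469$ | 0.449 | 0.694 | 1.47 |
| 37–63 | $G(0.35)>0.280$ | 0.399 | 0.798 | 1.98 |
| 64–90 | $G(0.5)>0.210$ | 0.055 | 0.837 | 0.34 |
| above 90 | $0.200$ | 0.016 | 0.842 | 0.11 |

Hence $\mathbb E|Z|<14$ on average over the checks. Some fixed choice of checks therefore has $\mathbb E|Z|<14$ on average over the mask. By Lemma 1, its mean pixel error is at most

$$\frac{\mathbb E|Z|}{2N}+P_{\rm fail}<\frac{14}{1800}+0.002<0.01.$$

When the address step succeeds, CosSim equals $\sqrt{1-|Z|/N}\ge1-|Z|/N$. Otherwise it is at least $-1$. Its mean therefore exceeds $1-14/900-0.004>0.98$. ∎

*One-bit synapses.* At $N=900$, use the same 324 checks with $A=30$, $L=3$ and $R=755$. The slots use 801,810 synapses and the fixed charge is below 7,200. The same error bounds hold for $K=2{,}265$ and any $\eta<1/2$.

*Masking states $\pm1$.* At $N=900$, $b=4$ and $\eta=0.0566$, take one check per pixel, with $A=75$, $L=3$ and $R=892$. This variant simply packs whole patterns. Its fixed charge is 7,050, and $K=2{,}676$.

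Let $X$ and $Y$ count the address disagreements of the state with the target and with a given competitor. Initially $Y$ is binomial with parameters $(75,1/2)$ and is independent of $X$. The exponential Markov inequality and Maclaurin's inequality give

$$\Pr[(1+\eta)X\ge(1-\eta)Y]\le\left[(0.9+0.1e^{1+\eta})\,\frac{1+e^{-(1-\eta)}}{2}\right]^{75}<0.826^{75}.$$

The union bound over competitors is below 0.002. Outside this event the correct slot is selected, and each pixel move corrects a wrong pixel. An address correction lowers $X$ by one and $Y$ by at most one, so the label never changes. Recall is therefore exact with probability above 0.998.

**Supplementary Note 3**

*Asymptotically optimal capacity: proof of Theorem 2*

Fix $0<\varepsilon<1$ and put $D=\lceil1/\varepsilon\rceil$. We use two independent families of checks.

The first family has $\lceil(1+\varepsilon)t\rceil$ checks and follows the heavy-tailed construction of Luby et al.[20] Each pixel independently draws a degree $d\in\{2,\dots,D+1\}$ with probability

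$$\pi_d=\frac{D+1}{D\,d(d-1)},$$

and joins $d$ distinct uniformly chosen checks.

Fix the mask and discard the unmasked pixels. Explore the graph to a fixed depth from one masked pixel. The expected number of vertices found is bounded, so the probability of meeting a cycle tends to zero. The binomial offspring counts converge to Poisson counts.[24] In the limiting tree, a check has independent Poisson numbers of child pixels of each degree $d$, with means $d\pi_d/(1+\varepsilon)$.

Call every check 0-blocked. Call a check $(\ell+1)$-blocked if it has a child pixel all of whose child checks are $\ell$-blocked. The probability $x_\ell$ of being $\ell$-blocked satisfies

$$x_0=1,\qquad x_{\ell+1}=1-\exp\left(-\kappa\sum_{j=1}^D\frac{x_\ell^j}{j}\right),\qquad\kappa=\frac{D+1}{D(1+\varepsilon)}\le1.$$

For $0<x<1$, the sum is smaller than $-\ln(1-x)$, and at $x=1$ it is finite. The recursion is therefore a continuous map lying strictly below the identity on $(0,1]$. Hence $x_\ell\to0$.

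Let $Z_1$ be the largest stopping set of the first family within the mask. If the root belongs to $Z_1$ and its neighborhood is a tree, then all its checks are $\ell$-blocked. The root has at least two checks, so

$$\limsup_{N\to\infty}\frac{\mathbb E|Z_1|}{t}\le x_\ell^2\quad\text{for every }\ell.$$

Thus $\mathbb E|Z_1|=o(t)$.

The second family consists of three groups of $q=\lceil\varepsilon t\rceil$ checks, as in Supplementary Note 2. By Markov's inequality, $|Z_1|\le q$ with probability tending to one. Condition on such a set $Z_1$, and apply Lemma 2 with $n=q$. The probability that $Z_1$ contains a nonempty stopping set of the second family is at most

$$18\sum_{j=2}^qj^{3/2}e^{-jG(j/q)}.$$

Each term tends to zero because $G(\beta)\to\infty$ as $\beta\to0$. The terms are dominated by $j^{3/2}e^{-0.2j}$, so the sum tends to zero.

The set $Z$ is a stopping set of both families and is contained in $Z_1$. It is therefore empty with probability tending to one. By averaging, the same holds for some fixed choice of checks and a random mask.

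Finally, take $A=\lceil3\ln N/\ln(2/(1+p_0))\rceil$. Since $K\le N^2$, Eq. (S1) gives $P_{\rm fail}\le1/N$. Lemma 1 then gives exact recall. The fixed charge is $O(DN)$, and $A=o(t)$ implies

$$c\le(1+4\varepsilon+o(1))\,\frac tb.$$

The layout in Methods gives $K\ge(1-o(1))\,bN^2/[(1+4\varepsilon)t]$. Letting $\varepsilon$ tend to zero sufficiently slowly proves Eq. (6). ∎

**Supplementary Note 4**

*Basins of attraction: proof of Theorem 3*

We adapt the bit-flipping argument of Sipser and Spielman[21] to the energy in Eq. (4).

*Checks.* Put $k=4t$ and $D=\lceil2\log_2(eN/t)\rceil\ge4$. Use $D$ groups of $64k$ checks, with each pixel independently joining one uniform check in each group.

For a given set of $j\le k$ pixels, reveal its $Dj$ choices in turn. Each choice repeats an earlier check with conditional probability at most $j/(64k)$. The probability of at least $Dj/4$ repeats is therefore at most

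$$2^{Dj}\left(\frac{j}{64k}\right)^{Dj/4}=\left(\frac{j}{4k}\right)^{Dj/4}.$$

Multiplying by $\binom Nj\le(eN/j)^j$ gives at most $[(eN/k)\,2^{-D/2}]^j\le4^{-j}$. The sum over $j$ is below one. We can thus fix checks such that every set of $1\le j\le4t$ pixels meets more than $3Dj/4$ checks.

Such a set has $Dj$ memberships, so more than $Dj/2$ checks meet it exactly once. Call check $a$ violated if $\phi_a(s)\ne J_{\mu a}$, and let $V$ count the violated checks. A binary state with $1\le j\le4t$ wrong pixels then satisfies

$$V>Dj/2. \tag{S3}$$

Moreover, some wrong pixel lies in more than $D/2$ violated checks.

*Address.* Take $A=\max(16t,\lceil40\ln N\rceil)$, which is at most $N$ for large $N$. By Hoeffding's inequality, two addresses differ in at most $A/4$ positions with probability at most $e^{-A/8}\le N^{-5}$. Since $K\le N^2$, all pairs differ in more than $4t$ positions with probability at least $1-1/N$. Assume this event.

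While at most $t$ address pixels are wrong, the target $\mu$ and any competitor $\nu$ satisfy

$$M_\mu\le(1+\eta)t<3t(1-\eta)<M_\nu,$$

because $\eta<1/2$. The correct slot is thus selected and retained.

*Descent.* Flipping an address pixel changes the first term of Eq. (4) by at least $2m+1$ in magnitude, which outweighs the second term. A wrong address pixel can therefore always be corrected, and a correct one is never flipped. The number of wrong address pixels stays at most $t$.

Initially $V\le Dt$. Each of the at most $t$ address corrections raises $V$ by at most $D$, and every other move lowers $V$. Hence $V\le2Dt$ throughout.

The number of wrong pixels starts at no more than $t$ and changes by one per move. By Eq. (S3), it never reaches $4t$. As long as it is positive, some wrong pixel has a majority of violated checks, and flipping that pixel lowers $E$. The dynamics can therefore stop only at $\xi^\mu$.

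Finally, $m=256\,tD$ and $\ln N\le t\ln(eN/t)\le N$. Thus $c=O(t\log(eN/t))$, and the fixed charge is $O(N\log N)$. The layout in Methods gives Eq. (7). ∎

**Supplementary Note 5**

*Information limit: proof of Theorem 4*

Let $\Omega$ be the programmed state of the array. The wiring, the read noise and any other randomness carry no further information about the patterns. Since the patterns are independent,

$$\sum_{\mu=1}^KI(\xi^\mu;\Omega)\le I(\xi^1,\dots,\xi^K;\Omega)\le bS. \tag{S4}$$

Let $Y^\mu$ be a cue generated from $\xi^\mu$. It is independent of $\Omega$ given $\xi^\mu$, so

$$I(\xi^\mu;\Omega)\ge H(\xi^\mu\mid Y^\mu)-H(\xi^\mu\mid Y^\mu,\Omega). \tag{S5}$$

For a masked cue, the first entropy is $t$ bits. Replace undecided outputs by fair random signs, which leaves the mean pixel error unchanged. Let $\delta_\mu$ be the resulting error rate on the masked pixels of pattern $\mu$. Fano's inequality for each pixel, with concavity of $H_2$, bounds the second entropy by $tH_2(\delta_\mu)$. The average of the $\delta_\mu$ is at most $\delta/p<1/2$. Summing Eq. (S5) and using concavity again gives Eq. (8).

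For $t$ uniformly placed flips, the first entropy is $\log_2\binom Nt$. If recall of pattern $\mu$ fails with probability $\gamma_\mu$, Fano's inequality bounds the second by $1+\gamma_\mu\log_2\binom Nt$. Summing gives Eq. (9). ∎

The same proof covers analog synapses written through independent noisy channels. One takes $\Omega$ to be the realized conductances and replaces $b$ by the Shannon capacity of the channel, provided that it is finite.

*Tightness at a fixed pixel error.* For fixed $p$ and $0<\delta<p/2$, tightness of Eq. (8) follows from the Wyner–Ziv theorem.[16] Let $W$ be a pixel $\xi$ flipped independently with probability $\delta'/p$, where $\delta'<\delta$. Estimate $\xi$ by the cue value $Y$ when it is visible and by $W$ otherwise. The error is $\delta'$, and

$$I(\xi;W\mid Y)=p\,[1-H_2(\delta'/p)].$$

The theorem supplies codes of fixed block length whose rate and error are arbitrarily close to these values under independent masking. On a block of fixed length, our mask converges to independent masking.

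Store the block indices in place of the parities, select the slot as in Eq. (S1) with $A=O(\log N)$, and decode each block with a fixed table. The tables cost $O(N)$ connections. Letting $\delta'$ approach $\delta$ attains Eq. (8) asymptotically. The optimal capacity on the HHN benchmark with 4-bit synapses is therefore $(4/[0.2\,(1-H_2(0.075))]+o(1))\,N\approx32.48N$.
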